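\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Mot}{\operatorname{\mathbf{Mot}}}
\newcommand{\Desc}{\operatorname{\mathbf{Desc}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}

\newtheorem{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}
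\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The exact range of étale descent for pure motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stacks, motives, algebraic cycles}

\begin{abstract}
Kahn showed that pure motives with rational coefficients form a stack on the étale site of a field. For every field, every ring of coefficients $\Lambda$ and every adequate equivalence relation, we determine the étale covers along which pure motives descend: they are those whose index is invertible in $\Lambda$. For every other cover both halves of the stack property fail: some morphisms do not descend, and some descent data are not even direct summands of effective ones. Descent always holds up to the index, and this bound is optimal for each cover of each field, finite fields included.
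\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field, $\Lambda$ a commutative ring and $\sim$ an adequate equivalence relation. Write $\Mot(k)$ for the category of pure motives over $k$ modulo $\sim$ with coefficients in $\Lambda$. Our main result is

\begin{Thm}\label{T1}
Let $f:S\to\Spec k$ be a finite étale cover, and let $n$ be its index, i.e. the gcd of the degrees of the points of $S$. Let
\[\hat f^*:\Mot(k)\to\Desc(f)\]
be the canonical functor to the category of descent data. The following are equivalent:
\begin{enumerate}
\item[(i)] $n$ is invertible in $\Lambda$;
\item[(ii)] $\hat f^*$ is an equivalence of categories;
\item[(iii)] $\hat f^*$ is full;
\item[(iv)] every descent datum is effective;
\item[(v)] every descent datum is a direct summand of an effective one.
\end{enumerate}
If $\sim$ is rational equivalence, they are also equivalent to
\begin{enumerate}
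\item[(vi)] $\hat f^*$ is faithful.
\end{enumerate}
\end{Thm}

Applying this over all finite separable extensions of $k$ gives

\begin{Cor}
The assignment $l\mapsto\Mot(l)$ is a stack on the small étale site of $\Spec k$ if and only if it is a prestack, if and only if all its descent data are effective, if and only if the degree of every finite separable extension of $k$ is invertible in $\Lambda$.
\end{Cor}

The case $\Lambda=\Q$ is the main theorem of Kahn \cite[Th.~1]{kahn}. When descent fails, one can say by how much:

\begin{Thm}\label{T2}
The kernels and cokernels of $\hat f^*$ on Hom groups are killed by $n$, and $n\cdot 1_D$ factors through an effective descent datum for every $D\in\Desc(f)$. All three bounds are optimal, for every $k$ and every $f$:

a) There are a smooth projective $k$-scheme $X$ and a class $z\in CH^2(X_S)$, whose two pull-backs to $X_{S\times S}$ agree, with the following property. For all $\sim$ and $\Lambda$, and for $\lambda\in\Lambda$, the class of $\lambda z$ modulo $\sim$ comes from $X$ only if $\lambda\in n\Lambda$.

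b) There are a smooth projective $k$-scheme $X$ and a class in the kernel of $CH_0(X)\to CH_0(X_S)$ whose image in $CH_0(X)\otimes\Lambda$ has annihilator $n\Lambda$, for all $\Lambda$.

c) For $\Lambda=\Z/n$ and any $\sim$, there is a descent datum $D$ such that no nonzero multiple of $1_D$ factors through an effective descent datum, and $1_D$ has order $n$.
\end{Thm}

The positive statements are transfer arguments. For a Galois cover, (i) $\Rightarrow$ (ii) follows from the abstract criterion of \cite[\S 2]{kahn}; for a general cover, compare Balmer \cite{balmer}. Only the index matters, not the degree of a Galois closure. For instance, integral motives descend along the disjoint union of a quadratic and a cubic extension.

The substance of the two theorems lies in the converses. Kahn observes that an anisotropic conic contradicts descent with integral coefficients. That example concerns morphisms and needs a nontrivial Brauer group. Over finite fields, Pirutka \cite{pir} constructed a variety with a Galois-invariant class of codimension $2$ which does not descend, by means of unramified cohomology modulo $2$. The kernel and cokernel of base change over such fields are related to unramified cohomology by Colliot-Thélène and Kahn \cite{ctk}, and to its refined version by Kwok \cite{kwok}. Scavia--Suzuki \cite{ss} and Benoist \cite{ben} found non-algebraic cohomology classes which vanish over the algebraic closure. For the extension $\F_{q^n}/\F_q$, Theorem \ref{T2} a) gives a class of order exactly $n$ in the cokernel, even modulo numerical equivalence, for all $q$ and $n$. Its proof uses the classifying space of a torus, whose cycles of codimension $2$ were studied by Blinstein and Merkurjev \cite{bm}.

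I know of no earlier general result on (iv) or (v). It is not enough to twist $\un^{\oplus m}$ into a lattice which is not a summand of a permutation lattice, since such a datum may descend to a motive which is not an Artin motive. The Picard lattice of a geometrically rational surface with a rational point does so, from a splitting field of the surface. We proceed as follows. Given two cycles $x,y$ with $y\circ x=0$, we build a descent datum whose effectivity would force $x$ and $y$ to become traces on some larger $k$-variety. For a prime $p\mid n$, we define a secondary intersection number on cycles which are numerically trivial modulo $p$, and show that it vanishes on traces. Finally, we exhibit $x,y$ on which it does not vanish.

This secondary number is a relative of the invariant in Rost's degree formula, in its $K$-theoretic form \cite{zai,hau}. The cycles $x,y$ live on a Severi--Brauer scheme of period $p$ and index $p^2$ over a product of elliptic curves. Such Brauer classes go back to Gabber \cite[Appendice]{ct}. Hotchkiss \cite{hot} and de Jong--Perry \cite{djp} used them against the integral Hodge and Tate conjectures.

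\subsection*{Structure of the paper}
Part 1 assembles the tools. Section \ref{s2} proves the positive statements and constructs the descent datum just mentioned. Section \ref{s3} approximates classifying spaces by projective varieties, and Section \ref{s4} defines the secondary pairing. Part 2 applies them. Section \ref{s5} proves Theorem \ref{T2} a) and b), Section \ref{s6} constructs $x$ and $y$, and Section \ref{s7} treats effectivity and completes the proofs.

\subsection*{Terminology}
We fix an algebraic closure $\bar k$ and write $\bar X=X_{\bar k}$. A \emph{variety} is a smooth projective equidimensional scheme, possibly disconnected. The relation $\sim$ is defined on cycles with integer coefficients and lies between rational and numerical equivalence. We write $A^i(X)$ for the group of cycles of codimension $i$ modulo $\sim$, tensored with $\Lambda$. Every nontrivial adequate relation on cycles with rational coefficients arises in this way, with $\Lambda=\Q$.

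For $T$ finite étale over $k$, the category $\Mot(T)$ is built from smooth projective $T$-schemes and the groups $A^*(X\times_TY)$. Motives are contravariant, so that over $k$
\[\Hom(\un,h(X)(i))=A^i(X),\qquad \Hom(h(X)(i),\un(j))=A^{\dim X+j-i}(X).\]
Every motive is a summand of some $h(X)(i)$.

We fix a finite Galois extension $l\subset\bar k$ of $k$ which splits $S$, with group $\Gamma$. We also write $S$ for the $\Gamma$-set $S(l)$. Thus $n$ is the gcd of the lengths of its orbits.

\part{General theory}

\section{Descent along an étale cover}\label{s2}

\subsection{The set-up}
A descent datum is an object of $\Mot(S)$ with an isomorphism over $S^2$ satisfying the cocycle condition over $S^3$. Equivalently, it consists of objects $D_s\in\Mot(T)$ and isomorphisms $\beta_{s's}:D_s\to D_{s'}$, for all finite étale $T$ and all $s,s'\in S(T)$, compatible with base change and such that $\beta_{s''s'}\beta_{s's}=\beta_{s''s}$.

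\subsection{Descent up to the index}

\begin{prop}\label{p-up}
a) The kernels and cokernels of $\hat f^*$ on Hom groups are killed by $n$.

b) For every descent datum $D$, the morphism $n\cdot1_D$ factors through an effective descent datum.

c) If $n$ is invertible in $\Lambda$, then $\hat f^*$ is an equivalence.
\end{prop}

\begin{proof}
Choose a $0$-cycle $a$ of degree $n$ on $S$. Let $p_1,p_2:S^2\to S$ be the projections.

a) Passing to summands, it suffices to consider the map from $A^i(X)$ to the equaliser of $A^i(X_S)\rightrightarrows A^i(X_{S^2})$. For $w\in A^i(X)$ we have $f_*(a\cdot f^*w)=nw$. For $z$ in the equaliser,
\[f^*f_*(a\cdot z)=p_{1*}(p_2^*a\cdot p_2^*z)=p_{1*}(p_2^*a\cdot p_1^*z)=nz.\]

b) Let $M\in\Mot(S)$ be the object underlying $D$, and let $f_*M\in\Mot(k)$ be its naïve restriction of scalars. Let $s\in S(T)$, and let $g,u$ be the projections of $T\times S$ to $T$ and $S$. Then $g_*\beta_{g^*s,u}$ is an isomorphism
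\[(f_*M)_T=g_*D_u\to g_*g^*D_s=D_s\otimes h(S)_T.\]
By the cocycle condition, these isomorphisms define an isomorphism of descent data $\hat f^*f_*M\simeq D\otimes\hat f^*h(S)$. It remains to note that $a$ factors $n\cdot 1_\un$ through $h(S)$.

c) By a) the functor is fully faithful. By b), every object is a summand of an object in its image. Its source is pseudo-abelian, so it is an equivalence.
\end{proof}

\subsection{Forcing cycles to be traces}
Let $M,M'\in\Mot(k)$. Call a morphism $M_l\to M'_l$ an \emph{$S$-trace} if it has the form $\sum_{s\in S}\psi_s$, where the $\psi_s$ are the pull-backs of one morphism $\psi:M_S\to M'_S$. An $S$-trace is defined over $k$, by the push-forward of the cycle $\psi$.

\begin{prop}\label{p-D}
Let $x:\un\to C$ and $y:C\to\un(j)$ be morphisms of $\Mot(k)$ with $yx=0$. There is a descent datum $D(x,y)$ with the following property. Suppose that $\lambda\in\Lambda$ and that $\lambda\cdot 1_{D(x,y)}$ factors through an effective descent datum. Then there are a $k$-motive $M=h(Y)(m)$ and morphisms $b:C_l\to M_l$, $b':M_l\to C_l$ such that $b'b=\lambda$ and such that
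\[(1-|S|)\,bx\qquad\text{and}\qquad(1-|S|)\,yb'\]
are $S$-traces.
\end{prop}

\begin{proof}
Let $\Delta:\un\to h(S)$ and $\Sigma:h(S)\to\un$ be pull-back and push-forward along $f$. A point $s\in S(T)$ gives morphisms $s_*:\un\to h(S)_T$ and $s^*:h(S)_T\to\un$ with $\Sigma s_*=s^*\Delta=1$. So, when $S(T)\ne\emptyset$, the motives $\mathbf I=\Ker\Sigma$ and $\mathbf J=\Coker\Delta$ exist over $T$, and they commute with base change. Put
\[D_s=\mathbf J\oplus C_T\oplus\mathbf I(j),\qquad \beta_{s's}=1+\nu_{s's},\]
where the only nonzero components of $\nu_{s's}$ are
\[x\circ(s'^*-s^*):\mathbf J\to C_T,\qquad (s'_*-s_*)\circ y:C_T\to\mathbf I(j).\]
We have $\nu_{s''s'}+\nu_{s's}=\nu_{s''s}$, and $\nu_{s''s'}\nu_{s's}=0$ because $yx=0$. This defines the descent datum $D=D(x,y)$.

Suppose that $\lambda\cdot1_D=\pi\iota$, with $\iota:D\to\hat f^*M$ and $\pi:\hat f^*M\to D$. We may assume $M=h(Y)(m)$. Consider the components
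\[a_s:\mathbf J\to M,\quad b_s:C\to M\ \text{ of }\iota_s,\qquad b'_s:M\to C,\quad c_s:M\to\mathbf I(j)\ \text{ of }\pi_s.\]
Fix $o\in S(l)$ and put $b=b_o$, $b'=b'_o$. Then $b'b=\lambda$. For $s\in S(l)$, the relations $\iota_s=\iota_o\beta_{os}$ and $\pi_s=\beta_{so}\pi_o$ give
\[a_s=a_o+bx(o^*-s^*),\qquad c_s=c_o+(s_*-o_*)yb'.\]
Now $\sum_ss_*=\Delta$ is zero in $\mathbf J$, the map $\sum_ss^*=\Sigma$ is zero on $\mathbf I$, and $s^*s'_*=\delta_{ss'}$. Hence
\[\sum_sa_ss_*=(1-|S|)\,bx,\qquad-\sum_ss^*c_s=(1-|S|)\,yb'.\]
The left-hand sides are $S$-traces: their terms are the pull-backs of the same expressions formed over $S$ with the tautological point.
\end{proof}

\section{Projective approximations}\label{s3}

We need a form of the Godeaux--Serre construction (see Ekedahl \cite{eke} for reductive groups) in which the variety receives a prescribed morphism.

Let $G$ be a torus or a finite étale commutative group scheme over $k$. Let $V$ be a representation of $G$, on which $G'=G\times\G_m$ acts with $\G_m$ acting by scalars. Let $\Omega\subset V$ be a nonempty $G'$-stable open subset whose points have trivial scheme-theoretic stabilisers in $G'$. If $G$ is a torus, assume that for each $v\in\Omega$ the convex hull of the weights of $G$ occurring in $v$ contains $0$ in its interior.

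Let $\Omega_m\subset V^m$ be the set of tuples with at least one entry in $\Omega$. Its complement has codimension $\ge m$. Its image in $\P(V^m)$ consists of stable points with trivial stabiliser. So by \cite[Th.~1.10, Prop.~0.9]{git}, $U_m=\Omega_m/G'$ is a smooth open subset of the projective quotient $W_m=\P(V^m)/\!\!/G$, and $\Omega_m\to U_m$ is a $G'$-torsor. Moreover
\begin{equation}\label{e-dim}
\dim U_m=m\dim V-1-\dim G,\qquad\dim(W_m-U_m)<m\dim V-m.
\end{equation}
For $m_0\le m$, $U_{m_0}$ is a closed subscheme of $U_m$. Fix a prime $\ell$ invertible in $k$.

\begin{prop}\label{p-app}
Assume $k$ infinite. Let $R\to U_{m_0}$ be a morphism from a projective $k$-scheme, and let $N\ge0$. For $m$ large, $R\to U_m$ factors through a variety $X\subset U_m$ such that $H^i(\bar U_m,\Q_\ell)\to H^i(\bar X,\Q_\ell)$ is surjective for $i\le2N$.
\end{prop}

\begin{proof}
Let $Z$ be the scheme-theoretic image of $R$. It is projective, and its Zariski tangent spaces have dimension at most $e=\dim U_{m_0}$. Choose $m$ such that $d=m-1-\dim G$ exceeds $2e$ and $2N$.

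Cut $W_m$ successively by $c=m\dim V-m$ general hypersurfaces of large degree containing $Z$, as in \cite{ak}. At each step the intersection with $U_m$ stays smooth. Away from $Z$ this is the usual theorem of Bertini. At a point of $Z$, being singular imposes at least $d-e>\dim Z$ linear conditions on the hypersurface. At each step the dimension of the intersection with $W_m-U_m$ drops, until it is empty. By \eqref{e-dim} we end with a variety $X\subset U_m$ of dimension $d$ containing $Z$.

Let $\mathcal K$ be the intersection complex of $\bar W_m$. It is perverse and restricts to $\Q_\ell[c+d]$ on $\bar U_m$. On an affine open subset, $H^i_c(-,\mathcal K)=0$ for $i<0$ \cite[4.1.2]{bbd}. Since $W_m-X$ is a union of $c$ affine open subsets, Mayer--Vietoris gives $H^i_c(\bar W_m-\bar X,\mathcal K)=0$ for $i\le-c$. Hence
\[H^i(\bar W_m,\mathcal K)\to H^{i+c+d}(\bar X,\Q_\ell)\]
is surjective for $i<-c$. This map factors through $H^{i+c+d}(\bar U_m,\Q_\ell)$.
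\end{proof}

\section{A secondary intersection pairing}\label{s4}

Fix a prime $p$ and a field $F$ of characteristic $p$. Put $r=p-1$.

\subsection{Two lattices}
Let $X$ be a variety of dimension $d$ over $\bar k$, and let $\Num^*(X)$ be its ring of cycles with rational coefficients modulo numerical equivalence. Let $K(X)\subset\Num^*(X)$ be the image of $K_0(X)\otimes\Z_{(p)}$ under the Chern character.

\begin{lemma}[{Adams' splitting \cite{adams}}]\label{l-adams}
For every $i$, $K(X)$ is stable under the projection of $\Num^*(X)$ onto $\bigoplus_{j\equiv i\bmod r}\Num^j(X)$.
\end{lemma}

\begin{proof}
Let $a>0$ be a primitive root modulo $p$. The Adams operation $\psi^a$ preserves $K(X)$ and acts on $\Num^j(X)$ by $a^j$. If $j\not\equiv j'\bmod r$, then $a^j-a^{j'}$ is a unit of $\Z_{(p)}$. So the projection is a polynomial in $\psi^a$ with coefficients in $\Z_{(p)}$.
\end{proof}

Put
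\[K^i(X)=K(X)\cap\bigoplus_{j\ge0}\Num^{i+jr}(X),\qquad B^i(X)=K^i(X)/K^{i+r}(X).\]
Taking the component of degree $i$ identifies $B^i(X)$ with a subgroup of $\Num^i(X)$. It contains the class of any integral subscheme $Z$ of codimension $i$, since the projection of $\ch(\sO_Z)$ lifts this class to $K^i(X)$. Extended by linearity, this gives the \emph{standard lift} of a cycle.

The groups $K^i$ and $B^i$ are stable under products and pull-backs. Let $\td'(X)$ be the sum of the components of the Todd class whose degree is divisible by $r$. By Grothendieck--Riemann--Roch and Lemma \ref{l-adams},
\begin{equation}\label{e-push}
u\in K^i(X\times Y)\ \Longrightarrow\ p_{Y*}(u\cdot\td'(X))\in K^{i-d}(Y).
\end{equation}
So $B^*$ is stable under push-forward along projections, and $B^*(X\times Y)$ acts by correspondences in the usual way. For $u\in K^{d-r}(X)$, put
\[\chi(u)=\deg(u\cdot\td'(X))\in\Z_{(p)}.\]
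On $K^d(X)$ this is the degree. A subscript $F$ will denote the tensor product with $F$.

\subsection{The pairing}

\begin{defn}
A class $\alpha\in B^i(X)_F$ is \emph{negligible} if $\deg(\alpha\beta)=0$ in $F$ for all $\beta\in B^{d-i}(X)_F$. If $\alpha\in B^i(X)_F$ and $\gamma\in B^{d-i-r}(X)_F$ are negligible, we put
\[\langle\alpha,\gamma\rangle=\chi(\tilde\alpha\tilde\gamma)\in F,\]
where $\tilde\alpha\in K^i(X)_F$ and $\tilde\gamma\in K^{d-i-r}(X)_F$ are lifts.
\end{defn}

This does not depend on the lifts. Indeed, adding $u\in K^{i+r}(X)_F$ to $\tilde\alpha$ adds $\deg(\bar u\gamma)=0$ to the result, where $\bar u$ is the image of $u$ in $B^{i+r}(X)_F$. The same holds for $\tilde\gamma$.

\begin{lemma}\label{l-adj}
Let $b\in B^*(X\times Y)_F$ be homogeneous. Then $b_*$ and $b^*$ preserve negligible classes, and $\langle b_*\alpha,\gamma\rangle=\langle\alpha,b^*\gamma\rangle$ for negligible $\alpha,\gamma$ of the appropriate degrees.
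\end{lemma}

\begin{proof}
The first claim follows from $\deg(b_*\alpha\cdot\beta)=\deg(\alpha\cdot b^*\beta)$. Let $\tilde b$ lift $b$. By \eqref{e-push}, $p_{Y*}(\tilde b\tilde\alpha\td'(X))$ lifts $b_*\alpha$, and $p_{X*}(\tilde b\tilde\gamma\td'(Y))$ lifts $b^*\gamma$. With these lifts, both sides equal $\deg(\tilde b\tilde\alpha\tilde\gamma\td'(X)\td'(Y))$.
\end{proof}

A ring homomorphism $\Lambda\to F$ gives maps $A^i(Y_l)\to B^i(\bar Y)_F$ for all $k$-varieties $Y$, compatible with correspondences.

\begin{lemma}\label{l-tr}
Suppose that $p\mid n$. Let $Y$ be a $k$-variety, let $\alpha\in A^i(Y_l)$ be an $S$-trace, and let $\gamma\in A^{\dim Y-i-r}(Y)$. If their images in $B^*(\bar Y)_F$ are negligible, then $\langle\alpha,\gamma\rangle=0$.
\end{lemma}

\begin{proof}
Write $\alpha=\sum_s\alpha_s$, where the $\alpha_s$ are the fibres of a cycle on $Y\times S$, and represent $\gamma$ by a cycle on $Y$. The automorphisms of $\bar k/k$ permute the standard lifts $\tilde\alpha_s$, fix the standard lift $\tilde\gamma$, and preserve $\chi$. So $s\mapsto\chi(\tilde\alpha_s\tilde\gamma)$ is constant on the orbits of $S$. All these orbits have length divisible by $p$.
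\end{proof}

\part{Applications}

\section{Morphisms which do not descend}\label{s5}

We argue as if $k$ were infinite. If $k$ is finite, carry out the constructions over the union of its extensions of degree prime to $|\Gamma|$, which is an infinite field. The resulting schemes and morphisms are defined over a finite subextension $k'$. The arguments below then prove the statements for $S_{k'}$, which is the same $\Gamma$-set as $S$. They follow for $S$, because a $k'$-variety $X$ is also a $k$-variety and $X\times_{k'}S_{k'}=X\times_kS$.

\subsection{A lattice}
Let $I=\Ker(\Z[S]\to\Z)$, and let $J=\Z[S]/\Z\sum_ss$ be its dual. Since $H^1(\Gamma,\Z[S])=0$, we have
\[H^1(\Gamma,I)=\Coker(\Z[S]^\Gamma\to\Z)=\Z/n.\]
For a lattice $L$, let $\fa_L$ be the augmentation ideal of the group ring $\Z[L]$. The map $\Z[L]\to L$, $[v]\mapsto v$, kills $\fa_L^2$.

\begin{lemma}\label{l-H1}
For $N$ large, the map $H^1(\Gamma,\Z[I]/\fa_I^N)\to H^1(\Gamma,I)$ is zero.
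\end{lemma}

\begin{proof}
Let $p$ be a prime dividing $|\Gamma|$, and let $\mu$ be the $p$-part of $|\Gamma|$. The augmentation ideal of $(\Z/\mu^2)[I/\mu]$ is nilpotent. So for $N$ large the map to $I/\mu$ factors as
\[\Z[I]/\fa_I^N\to(\Z/\mu^2)[I/\mu]\to(\Z/\mu)[I/\mu]\to I/\mu.\]
The two middle terms are permutation modules. By Shapiro's lemma, the middle arrow induces on $H^1$ a sum of maps $\Hom(\Gamma',\Z/\mu^2)\to\Hom(\Gamma',\Z/\mu)$, for subgroups $\Gamma'$ of $\Gamma$. These are zero, because the image of $\Gamma'$ in $\Z/\mu^2$ is killed by $\mu$. Hence the image of the map in the statement lies in $\mu H^1(\Gamma,I)$, which has no $p$-torsion. This holds for every such $p$.
\end{proof}

\subsection{The cokernel}

\begin{proof}[Proof of Theorem \ref{T2} a)]
Fix $N\ge2$ as in Lemma \ref{l-H1}. Let $G$ be the torus with character lattice $I\oplus J$. Then $G'$ has character lattice $L=I\oplus J\oplus\Z$.

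\emph{The variety.} Choose a finite $\Gamma$-stable generating set $\Xi$ of $I\oplus J$ with $0\in\Xi=-\Xi$. Let $V$ be a representation of $G$ whose weights are the elements of $\Xi$, each with multiplicity one. Let $\Omega$ be the set of vectors all of whose weight components are nonzero. The hypotheses of Section \ref{s3} hold.

Let $e_1,\dots,e_{\rho-1}$ be a basis of $I\oplus J$, and put $e_\rho=(-t\sum_{i<\rho}e_i,1)$ with $t$ a large integer. Then $(e_i)$ is a basis of $L$ in which every $(\xi,1)$, $\xi\in\Xi$, has positive coordinates. Write
\[R=(\P^N_l)^\rho=(\mathbf A_l^{N+1}-0)^\rho/G'_l,\]
where $G'_l$ acts on the $i$-th factor through $e_i$. This identifies $CH^i(R)$ with $\Sym^iL$ for $i\le N$.

A choice of one monomial of weight $(\xi,1)$ for each $\xi\in\Xi$ defines an equivariant map $(\mathbf A_l^{N+1}-0)^\rho\to V_l$. Each point is sent into $\Omega$ by at least one such map. Taken together, all the choices therefore define a morphism $R\to U_{m_0}$ for some $m_0$. Proposition \ref{p-app} gives $X\subset U_m$ and $\varphi:R\to X_l$.

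\emph{The cycle.} View $L$ as an étale sheaf on $\Spec k$. Through the $G'$-torsor on $X$, a section $v\in L(T)$ defines a line bundle on $X_T$, and thus a class $c(v)\in CH^1(X_T)$. The map $c$ is additive, and it commutes with pull-backs and traces in $T$. Over $l$ we have $\varphi^*c(v)=v$.

For $s\in S(T)$, put
\[z_s=\operatorname{Tr}_{T\times S/T}\bigl(c(u-s)\cdot c(\bar u)\bigr)\in CH^2(X_T).\]
Here $u\in S(T\times S)$ is the tautological point, $u-s$ is a section of $I$, and $\bar u$ is the image of $u$ in $J$. Since $\bar u$ has trace $0$,
\[z_s-z_{s'}=c(s'-s)\cdot c(\operatorname{Tr}\bar u)=0.\]
So the class $z\in CH^2(X_S)$ attached to the tautological point has equal pull-backs to $X_{S\times S}$.

Consider the map
\[\theta:CH^2(X_l)\xrightarrow{\varphi^*}\Sym^2L\to I\otimes J=\End(I),\]
where the second arrow is the projection. It factors through numerical equivalence. For $s\in S(l)$ we have $\theta(z_s)=\sum_{u\in S}(u-s)\otimes\bar u=1_I$.

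\emph{Claim: if $w\in CH^2(X)$, then $\theta(w_l)$ commutes with $\Gamma$ and induces $0$ on $H^1(\Gamma,I)$.}

We have $H^j(\bar\Omega_m,\Q_\ell)=0$ for $0<j<2m-1$. So in degrees $\le 2N$ the cohomology of $\bar U_m$ is that of the classifying space of $G'$. By Proposition \ref{p-app}, the Galois-equivariant map
\[c:\Sym^iL\otimes\Q_\ell\to H^{2i}(\bar X,\Q_\ell(i))\]
is surjective for $i\le N$. It has the left inverse $\varphi^*$. Hence it is bijective, and $\varphi^*$ is Galois-equivariant in these degrees.

We may assume that $w$ is the class of an integral subscheme $Z$, so that $w=\ch_2(\sO_Z)$ rationally. By what precedes, the truncation of $\varphi^*\ch(\sO_Z)$ to degrees $\le N$ is a $\Gamma$-invariant element of $\Sym^{\le N}L_\Q$. Since $K_0(R)$ is generated by line bundles, this element lies in the image of the equivariant injection
\[\Z[L]/\fa_L^{N+1}\hookrightarrow\Sym^{\le N}L_\Q,\qquad[v]\mapsto e^v.\]
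We obtain an invariant element of $\Z[L]/\fa_L^{N+1}$. Apply to it the equivariant map
\[\Z[L]/\fa_L^{N+1}\to(\Z[I]/\fa_I^N)\otimes J,\qquad[(v_1,v_2,v_3)]\mapsto[v_1]\otimes v_2.\]
The result is a $\Gamma$-homomorphism $I\to\Z[I]/\fa_I^N$. Its composite with $\Z[I]/\fa_I^N\to I$ is $\theta(w_l)$, because the component of $e^{v_1+v_2+v_3}$ in $I\otimes J$ is $v_1\otimes v_2$. The claim now follows from Lemma \ref{l-H1}.

\emph{Conclusion.} The abelian group $\End_\Gamma(I)$ is a direct summand of $\End(I)$. So the action on $H^1(\Gamma,I)$ extends to an additive map $\tau:\End(I)\to\Z/n$ with $\tau(1_I)=1$. The map $A^2(X_l)\to\Lambda/n\Lambda$ induced by $\tau\theta$ kills the image of $A^2(X)$, and it sends $\lambda z_s$ to $\lambda$.
\end{proof}

\subsection{The kernel}

\begin{proof}[Proof of Theorem \ref{T2} b)]
Let $G=I/n$, viewed as a finite étale group scheme. The maps $H^1(\Gamma,I)\to H^1(\Gamma,G)\to H^1(k,G)$ are injective. So the generator of $H^1(\Gamma,I)$ gives a $G$-torsor $E$ whose class has order $n$. It has a point $\epsilon\in E(S)$, because $\Z[S]\to\Z$ splits over $S$.

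Let $V$ be the sum of the trivial and the regular representations of $G$. Let $\Omega$ be the cone over the free locus of $G$ in $\P(V)$. Choose $v_0\in\Omega(k)$. The twist of $\Omega$ by $E$ is a nonempty open subset of a vector space, so it has a rational point. This point is an equivariant map $v_1:E\to\Omega$.

The pairs $(v_0,0)$ and $(0,v_1)$ define points $x_0,x_1\in U_2(k)$. The fibres of the $G$-torsor $\Omega_2/\G_m\to U_2$ over them are $G$ and $E$. Over $S$ these points are joined by the curve
\[\P^1_S\to U_2,\qquad(t_0:t_1)\mapsto(t_0v_0,\,t_1v_1(\epsilon)).\]
Apply Proposition \ref{p-app} to this morphism. We get a variety $X$ on which $[x_1]-[x_0]$ lies in the kernel of $CH_0(X)\to CH_0(X_S)$. This class is killed by $n$, by Proposition \ref{p-up}.

Evaluating the $G$-torsor at closed points and taking traces defines a homomorphism $CH_0(X)\to H^1(k,G)$. It respects rational equivalence because the trace along a finite flat map to $\P^1_k$ commutes with base change \cite[XVII, 6.2.3]{sga4}, and because $H^1(\P^1_k,G)=H^1(k,G)$. It sends $[x_1]-[x_0]$ to the class of $E$. An element of order $n$ in a $\Z/n$-module generates a direct summand. So some homomorphism $CH_0(X)\to\Z/n$ sends $[x_1]-[x_0]$ to $1$, and it remains to tensor with $\Lambda$.
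\end{proof}

\section{A Severi--Brauer scheme over an abelian fourfold}\label{s6}

Let $k_0$ be the prime field of $k$, and let $p$ be any prime. For varieties over $\bar k_0$, let $H^*$ be étale cohomology with coefficients in $O=\Z_p$ (Tate twists being trivialised) if $p\ne\operatorname{char}k_0$. Otherwise let it be crystalline cohomology, with coefficients in $O=W(\bar k_0)$.

In both cases there are integral cycle classes and Chern classes (see \cite{gros} in the crystalline case). We use three standard facts on abelian varieties (see \cite{bbm} in the crystalline case). The ring $H^*$ is the exterior algebra on the free $O$-module $H^1$. The functor $H^1$ is exact on short exact sequences of abelian varieties. An isogeny of degree $p$ induces on $H^1$ a map with cokernel $O/p$.

\subsection{Independent elliptic curves}

\begin{lemma}\label{l-ell}
Let $a\ge1$. There are a finite extension $k_1/k_0$ of degree prime to $p$ and elliptic curves $E_1,\dots,E_{2a}$ over $k_1$, each with a rational point of order $p$, such that the following holds. An algebraic class on $(\prod E_i)_{\bar k_0}$ has zero component in every Künneth summand $\bigotimes H^{n_i}(E_i)$ in which some $n_i$ equals $1$.
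\end{lemma}

\begin{proof}
If $k_0=\F_\ell$, let $q=\ell^w$ with $w$ large and prime to $p$. If $k_0=\Q$, let $q=\ell\ne p$ be a large prime, and put $w=1$.

For each integer $t$ prime to $\ell$ with $t^2<4q$, there is an ordinary elliptic curve over $\F_q$ whose Frobenius $\pi$ has trace $t$ \cite[Th.~4.1]{wat}. The prime $\ell$ splits in $\Q(\pi)$, and $(\pi)$ is the $w$-th power of one of its factors. So no power of $\pi$ is rational, and a given quadratic field occurs for at most $6$ values of $t$. For $q$ large we can therefore choose $2a$ such curves whose fields $\Q(\pi_i)$ are linearly disjoint. If $k_0=\Q$, lift them to curves over $\Q$ with good reduction at $\ell$.

On a Künneth summand as in the statement, each eigenvalue of Frobenius is a nonzero rational number times $\prod_{n_i=1}\pi'_i$, with $\pi'_i\in\{\pi_i,\bar\pi_i\}$. By linear disjointness, no power of this number is rational. But some power of Frobenius acts on a given homogeneous algebraic class by a rational scalar. This proves the assertion on components.

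Finally, each $E_i[p](\bar k_0)$ is a nonzero $\F_p$-vector space. A Sylow $p$-subgroup of the Galois group of the field generated by all these points fixes a nonzero vector in each of them. Take for $k_1$ its fixed field.
\end{proof}

Put $P=E_1\times\dots\times E_a$ and $P'=E_{a+1}\times\dots\times E_{2a}$. The chosen points embed $G=(\Z/p)^a$ in both. For an integer $j$ prime to $p$, put
\[Z_j=(P\times P')/\{(g,jg)\mid g\in G\}.\]
Then $P$ and $P'$ are abelian subvarieties of $Z_j$, with intersection number $p^a$.

\begin{lemma}\label{l-div}
Work over an algebraically closed field containing $k_1$. Let $\omega$ be an integral cycle of codimension $a$ on $Z_j$ or, if $a=2$, the class $\ch_2(\eta)$ of some $\eta\in K_0(Z_j)$. Then $\deg(\omega\cdot[P])$ and $\deg(\omega\cdot[P'])$ lie in $p^a\Z_{(p)}$.
\end{lemma}

\begin{proof}
Spreading out and specialising, we may assume that the field is $\bar k_0$. The cohomology class of $\omega$ is integral. In the second case this is because $\ch_2=c_1^2/2-c_2$, and the square of a class of degree $2$ in an exterior algebra is divisible by $2$. By symmetry it suffices to treat $P$.

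The variety $Z_j$ is a product of $a$ surfaces $Y_i=(E_i\times E_{a+i})/C$ with $C=\Z/p$. Consider the projections $\varphi:Y_i\to E_i/C$ and $\varphi':Y_i\to E_{a+i}/C$, whose kernels are $E_{a+i}$ and $E_i$. The isogeny $(\varphi,\varphi')$ has degree $p$. So there are $u\in H^1(E_i/C)$ and $v\in H^1(E_{a+i}/C)$, not both divisible by $p$, with
\[\varphi^*u\equiv\varphi'^*v\pmod p.\]
The kernel of $\varphi$ is an elliptic curve, so $\varphi^*$ is injective modulo $p$. Hence $v$ is not divisible by $p$, and there is $v'$ such that $vv'$ is the class of a point. Then
\[[E_i]=\varphi'^*(vv')\equiv t_i\pmod p,\qquad\text{where }t_i=\varphi^*u\cdot\varphi'^*v'.\]
The pull-back of $t_i$ to $E_i\times E_{a+i}$ has Künneth type $(1,1)$. By Lemma \ref{l-ell}, the terms of $\prod_i([E_i]-t_i)$ which involve some $t_i$ are orthogonal to $\omega$. Therefore
\[\deg(\omega\cdot[P])=\deg\Bigl(\omega\cdot\prod_{i=1}^a([E_i]-t_i)\Bigr)\in p^aO.\qedhere\]
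\end{proof}

\subsection{The variety}
In the rest of this section, $a=2$. Let $\hat P'$ be the dual of $P'$ and let $\sP$ be the Poincaré bundle on $\hat P'\times P'$. Let $\sP_g$ be its restriction to $\hat P'\times\{g\}$. Rigidification at the origin gives canonical isomorphisms $\sP_g\otimes\sP_h\simeq\sP_{g+h}$.

Let $Q\to\hat P'$ be the bundle of rank one quotients of $\mathcal V=\bigoplus_{g\in G}\sP_g$. Tensoring a quotient with $\sP_{-g}$ and using $\mathcal V\otimes\sP_{-g}\simeq\mathcal V$, we get an action of $G$ on $Q$ over $\hat P'$ with
\[g^*\sO(1)\simeq\sO(1)\otimes\sP_{-g}.\]
On the fibre $Q_0=\P^{p^2-1}$ over the origin, $G$ permutes the coordinates.

A $G$-invariant line bundle on a geometrically connected variety can be linearised as soon as its restriction to some $G$-stable geometrically connected subvariety can. Indeed, the two obstructions are the same central extension of $G$ by the scalars. Restricting to $Q_0$ and to $Q_0\times P'$, we may therefore linearise
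\begin{itemize}
\item the bundle $\sO(p)$ on $Q$;
\item the bundle $\sO(j)\otimes\sP$ on $Q\times P'$, where $g$ acts on $P'$ by translation by $jg$.
\end{itemize}

Let $G$ act on $P$ by translations, and put
\[X_1=(P\times Q)/G.\]
This is a $k_1$-variety, of dimension $d=p^2+3$. The bundle $\sO(p)$ descends to a line bundle $\sL$ on it. Choose a linear subspace $\P^p\subset Q_0$. Then $\{0\}\times\P^p$ gives a closed immersion $\kappa:\P^p\to X_1$ with $\kappa^*\sL=\sO(p)$. Put
\[x=c_1(\sL),\qquad y=\kappa_*[\P^p].\]
Until the end of this section we work over $\bar k$, via any embedding of $k_1$.

\begin{lemma}\label{l-chi}
Let $\xi\in K_0(X_1)$, and let $j$ be prime to $p$. Write $\xi(j)$ for the product of $\sO(j)$ and the pull-back of $\xi$ to $P\times Q$. Then $\chi(P\times Q,\xi(j))$ and $\chi(\{0\}\times Q_0,\xi(j))$ are divisible by $p^2$.
\end{lemma}

\begin{proof}
Push the equivariant class $\xi(j)\otimes\sP$ forward along $P\times Q\times P'\to P\times P'$. This gives $\eta\in K_0^G(P\times P')=K_0(Z_j)$. By base change,
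\[\chi(P,\eta)=\chi(P\times Q,\xi(j)),\qquad\chi(P',\eta)=\chi(\{0\}\times Q\times P',\xi(j)\otimes\sP).\]
The derived direct image of $\sP$ on $\hat P'$ is the skyscraper sheaf of length one at the origin, placed in degree $2$ \cite[\S13]{mum}. So the last number is $\chi(\{0\}\times Q_0,\xi(j))$. On an abelian surface the Euler characteristic is the degree of $\ch_2$, and we conclude by Lemma \ref{l-div}.
\end{proof}

\begin{prop}\label{p-xy}
The classes $x\in B^1(X_1)_F$ and $y\in B^{d-p}(X_1)_F$ are negligible, and $\langle x,y\rangle=1$.
\end{prop}

\begin{proof}
\emph{The class $x$.} Let $\xi\in K_0(X_1)$ be such that $\ch_i(\xi)$ is numerically trivial for $i<d-1$. By Riemann--Roch on the étale cover $P\times Q$ of degree $p^2$,
\[\chi(P\times Q,\xi(1))=p^2\Bigl(\chi(X_1,\xi)+\frac1p\deg(x\cdot\ch_{d-1}\xi)\Bigr).\]
By Lemma \ref{l-chi}, $\deg(x\cdot\ch_{d-1}\xi)\in p\Z$. So $x$ is negligible.

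\emph{The class $y$.} Let $\xi\in K_0(X_1)$ be such that $\ch_i(\xi)$ is numerically trivial for $i<p$, and put $c=\deg(y\cdot\ch_p\xi)$. The integer-valued polynomial $H(j)=\chi(\{0\}\times Q_0,\xi(j))$ has degree at most $\delta=p^2-1-p$, and its coefficient of $j^\delta$ is $c/\delta!$. Hence
\[\sum_{j\ge0}H(j)t^j=\frac{g(t)}{(1-t)^{\delta+1}},\qquad g\in\Z[t],\quad g(1)=c.\]
By Lemma \ref{l-chi}, this series lies in the ring $\Z[[t^p]]+p^2\Z[[t]]$. So does $(1-t)^{p^2}$. Multiplying them, we get
\[(1-t)^pg(t)=g_0(t^p)+p^2g_1(t),\qquad g_0,g_1\in\Z[t].\]
Let $\zeta$ be a primitive $p$-th root of unity. Subtracting the values at $\zeta$ and at $1$ gives
\[(1-\zeta)^pg(\zeta)=p^2\bigl(g_1(\zeta)-g_1(1)\bigr).\]
The right-hand side has $(1-\zeta)$-adic valuation at least $2p-1>p$. So $1-\zeta$ divides $g(\zeta)$, and $p$ divides $g(1)=c$. Thus $y$ is negligible.

\emph{The pairing.} We have $\ch(\kappa_*\sO)=\kappa_*\tau$, where $\tau\cdot\kappa^*\td(X_1)=\td(\P^p)$. Lift $x$ and $y$ by the projections of $e^x-1$ and $\kappa_*\tau$:
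\[\tilde x=x+x^p/p!+\cdots,\qquad\tilde y=\kappa_*(1+\tau_r+\cdots).\]
If $u$ is the hyperplane class of $\P^p$, then
\[\chi(\tilde x\tilde y)=\frac{p^p}{p!}+p\deg\bigl(u\cdot(\tau_r+\kappa^*\td_r(X_1))\bigr).\]
The first term lies in $p\Z_{(p)}$. The Todd polynomials of degree $<r$ are $p$-integral, so $\tau_r+\kappa^*\td_r(X_1)$ differs from $\td_r(\P^p)$ by a $p$-integral class. Finally, $\deg(u\cdot\td_r(\P^p))$ is the coefficient of $t$ in $\chi(\sO(t))=\binom{t+p}{p}$, which is $1+\frac12+\dots+\frac1p$. Therefore $\chi(\tilde x\tilde y)\equiv1\pmod p$.
\end{proof}

\section{Objects which do not descend}\label{s7}

\begin{prop}\label{p-obj}
Let $\mathfrak m$ be a maximal ideal of $\Lambda$ containing $n$. There is a descent datum $D$ such that $\lambda\cdot1_D$ factors through an effective descent datum only if $\lambda\in\mathfrak m$.
\end{prop}

\begin{proof}
The field $F=\Lambda/\mathfrak m$ has characteristic $p$ for some prime $p\mid n$. View the variety $X_1$ of Section \ref{s6} as a $k_0$-scheme, and put $X=X_1\otimes_{k_0}k$. The cycles $x,y$ define morphisms
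\[\un\xrightarrow{x}h(X)(1)\xrightarrow{y}\un(1-p).\]
Their composite is zero, since $\Hom(\un,\un(1-p))=0$. The variety $\bar X$ has $[k_1:k_0]$ components, and Proposition \ref{p-xy} applies to each. So $x$ and $y$ are negligible on $\bar X$, and $\langle x,y\rangle=[k_1:k_0]\ne0$ in $F$.

Take $D=D(x,y)$, and suppose that $\lambda\cdot1_D$ factors through an effective descent datum. Let $Y,b,b'$ be given by Proposition \ref{p-D}. By Lemma \ref{l-adj}, the classes $b_*x$ and $b'^*y$ in $B^*(\bar Y)_F$ are negligible, and
\[\langle b_*x,b'^*y\rangle=\langle b'_*b_*x,y\rangle=\lambda\langle x,y\rangle.\]
Since $p$ divides $|S|$, these two classes are the images of $S$-traces. In particular the second one comes from $k$. By Lemma \ref{l-tr} the left-hand side is zero. So $\lambda=0$ in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} c)]
By the Chinese remainder theorem we may replace $\Lambda$ by $\Z/\mu$, where $\mu=p^a>1$ is the $p$-part of $n$. It suffices to find $D$ such that $\lambda\cdot 1_D$ factors through an effective descent datum only for $\lambda=0$.

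Take the abelian variety $Z_1$ of Section \ref{s6} for this value of $a$. Put $X=Z_1\otimes_{k_0}k$, $x=[P]$ and $y=[P']$. Then $\deg(xy)=[k_1:k_0]\mu$. So the composite $\un\to h(X)(a)\to\un$ is zero, and we may take $D=D(x,y)$.

Suppose that $\lambda\cdot1_D$ factors, and let $Y,b,b'$ be as in Proposition \ref{p-D}. Lift $\lambda$ to an integer, and lift $b,b'$ to integral correspondences. We compute with integral cycles over $\bar k$ modulo numerical equivalence. As $\mu$ divides $|S|$, there are an integral $S$-trace $\alpha=\sum_s\alpha_s$ and an integral cycle $\gamma$ defined over $k$ such that
\[\alpha\equiv b_*x,\qquad\gamma\equiv b'^*y,\qquad b'b\equiv\lambda\pmod\mu.\]
By Lemma \ref{l-div}, all intersection numbers of $x$ and of $y$ with integral cycles are divisible by $\mu$. The same then holds for $b_*x$, $b'^*y$ and $\gamma$. It follows that
\[\deg(\alpha\gamma)\equiv\deg(b'_*b_*x\cdot y)\equiv\lambda[k_1:k_0]\mu\pmod{\mu^2}.\]
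On the other hand, $\deg(\alpha_s\gamma)$ is divisible by $\mu$, and it is constant on the orbits of $S$, whose lengths are divisible by $\mu$. So $\deg(\alpha\gamma)\equiv0\pmod{\mu^2}$, and $\mu$ divides $\lambda$.
\end{proof}

Together with Proposition \ref{p-up} and Section \ref{s5}, this proves Theorem \ref{T2}.

\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{p-up} c) gives (i) $\Rightarrow$ (ii). Clearly (ii) implies (iii), (iv) and (vi), and (iv) implies (v). Theorem \ref{T2} a) gives (iii) $\Rightarrow$ (i), since $z$ is a morphism $\hat f^*\un\to\hat f^*h(X)(2)$. Proposition \ref{p-obj}, with $\lambda=1$, gives (v) $\Rightarrow$ (i). For rational equivalence, Theorem \ref{T2} b) gives (vi) $\Rightarrow$ (i).
\end{proof}

\begin{rk}
Consider the ideal of those $\lambda\in\Lambda$ such that $\lambda\cdot1_D$ factors through an effective descent datum for every $D$. By Propositions \ref{p-up} and \ref{p-obj}, it lies between $n\Lambda$ and the radical of $n\Lambda$. Theorem \ref{T2} c) shows that it equals $n\Lambda$ when $\Lambda=\Z/n$. I do not know whether this equality holds for every $\Lambda$.
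\end{rk}

\begin{thebibliography}{99}
\bibitem{adams} J. F. Adams {\it Lectures on generalised cohomology}, Lect. Notes in Math. {\bf 99}, Springer, 1969, 1--138.
\bibitem{ak} A. Altman, S. Kleiman {\it Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra {\bf 7} (1979), 775--790.
\bibitem{sga4} M. Artin, A. Grothendieck, J.-L. Verdier Théorie des topos et cohomologie étale des schémas (SGA 4), Tome 3, Lect. Notes in Math. {\bf 305}, Springer, 1973.
\bibitem{balmer} P. Balmer {\it Descent in triangulated categories}, Math. Ann. {\bf 353} (2012), 109--125.
\bibitem{bbd} A. Beilinson, J. Bernstein, P. Deligne {\it Faisceaux pervers}, Astérisque {\bf 100}, 1982.
\bibitem{ben} O. Benoist {\it Steenrod operations and algebraic classes}, arXiv:2209.03685.
\bibitem{bbm} P. Berthelot, L. Breen, W. Messing Théorie de Dieudonné cristalline II, Lect. Notes in Math. {\bf 930}, Springer, 1982.
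\bibitem{bm} S. Blinstein, A. Merkurjev {\it Cohomological invariants of algebraic tori}, Algebra Number Theory {\bf 7} (2013), 1643--1684.
\bibitem{ct} J.-L. Colliot-Thélène {\it Exposant et indice d'algèbres simples centrales non ramifiées}, with an appendix by O. Gabber, Enseign. Math. {\bf 48} (2002), 127--146.
\bibitem{ctk} J.-L. Colliot-Thélène, B. Kahn {\it Cycles de codimension $2$ et $H^3$ non ramifié pour les variétés sur les corps finis}, arXiv:1104.3350.
\bibitem{eke} T. Ekedahl {\it Approximating classifying spaces by smooth projective varieties}, arXiv:0905.1538.
\bibitem{gros} M. Gros {\it Classes de Chern et classes de cycles en cohomologie de Hodge-Witt logarithmique}, Mém. Soc. Math. France {\bf 21}, 1985.
\bibitem{hau} O. Haution {\it Integrality of the Chern character in small codimension}, arXiv:1103.4084.
\bibitem{hot} J. Hotchkiss {\it Hodge theory of twisted derived categories and the period-index problem}, arXiv:2212.10638.
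\bibitem{djp} A. J. de Jong, A. Perry {\it The period-index problem and Hodge theory}, arXiv:2212.12971.
\bibitem{kahn} B. Kahn {\it Galois descent for motivic theories}, arXiv:2312.01825.
\bibitem{kwok} M. Y. Kwok {\it On Galois descent of Chow groups over finite fields}, arXiv:2612.02119.
\bibitem{mum} D. Mumford Abelian varieties, Oxford Univ. Press, 1970.
\bibitem{git} D. Mumford, J. Fogarty, F. Kirwan Geometric invariant theory, 3rd ed., Springer, 1994.
\bibitem{pir} A. Pirutka {\it Sur le groupe de Chow de codimension deux des variétés sur les corps finis}, arXiv:1004.1897.
\bibitem{ss} F. Scavia, F. Suzuki {\it Non-algebraic geometrically trivial cohomology classes over finite fields}, arXiv:2206.12732.
\bibitem{wat} W. Waterhouse {\it Abelian varieties over finite fields}, Ann. Sci. École Norm. Sup. {\bf 2} (1969), 521--560.
\bibitem{zai} K. Zainoulline {\it Degree formula for connective $K$-theory}, Invent. Math. {\bf 179} (2010), 507--522.
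\end{thebibliography}
\end{document}
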